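\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\spp}{sp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\IH}{\mathit{IH}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
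\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{The kernel of the specialization map\\ for affinoids at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mieda related the cohomology of a tower of rigid spaces to that of the reduction of an affinoid in its limit. His injectivity criterion requires a smooth reduction, and applies only to classes which survive in cohomology without supports. For a rational affinoid in a smooth Stein tower of dimension $d$, with arbitrary reduction, we prove that only classes of weight less than $d$ can be lost in the middle degree. For a Weierstrass affinoid with smooth reduction no class is lost in that degree, even with integral or torsion coefficients. For the Lubin-Tate tower, this determines exactly which classes contribute to the supercuspidal part.
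\end{abstract}

\section{Introduction}\label{sec:intro}
The local Langlands and Jacquet-Langlands correspondences for $\GL_n$ over a non-archimedean local field are realized in the middle cohomology of the Lubin-Tate tower (\cite{HT}, \cite{Boy99}). Explicit pieces of this cohomology have been sought in reductions of affinoids. Yoshida \cite{Yos} found a Deligne-Lusztig variety at the first level. Boyarchenko and Weinstein \cite{BW}, Imai and Tsushima \cite{IT1}, \cite{IT2}, and Tokimoto \cite{Tok} found further varieties at infinite level.

To make use of such a variety $Y$, one has to know that its cohomology contributes to that of the tower. This step was supplied by Mieda \cite[Theorem 1.1]{Mie}. Assuming that the reduction of a formal model of the affinoid is the perfection of $Y$, he defined a specialization map from $H^i_c(Y,\Ql)$ to the cohomology of the tower. He proved that it is injective on a subspace $V$ under the condition
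\begin{equation*}
\text{$Y$ is smooth and pure-dimensional, and $V\to H^i(Y,\Ql)$ is injective.}\tag{M}
\end{equation*}
This result remains the tool in use; see the recent work of Onishi \cite{Oni}. Takaya's work on local Shimura varieties \cite{Tak} likewise relies on affinoids with good reduction.

Condition (M) says nothing about singular reductions. For smooth ones it excludes all classes of weight less than $\dim Y$, such as the Steinberg representation in the cohomology of the Deligne-Lusztig variety. Our purpose is to remove these restrictions by using the convexity of the spaces involved. We say that an open affinoid $X$ of a rigid space $Z$ is \emph{rational} (resp.\ \emph{Weierstrass}) in $Z$ if $Z$ is the union of an increasing sequence of open affinoids, each containing $X$ as a rational (resp.\ Weierstrass) subdomain. The Lubin-Tate spaces are Stein. All affinoids allowed in \cite[\S 4]{Mie} are rational in them, and the two worked out in \cite[\S\S 5, 6]{Mie} are Weierstrass.

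Throughout, $k$ is a complete algebraically closed non-archimedean field, with valuation ring $k^\circ$ and residue field $\kappa$ of characteristic $p>0$. We fix a prime $\ell\neq p$, and $\Lambda$ is one of $\Z/\ell^m\Z$, $\Z_\ell$, $\Ql$. Coefficients which are not displayed are $\Ql$. We write $W_\bullet$ for the weight filtration and $\IH$ for intersection cohomology. Our main result is the following.

\begin{thm}[Lemma \ref{lem:reduction}, Definition \ref{defn:sp}, Proposition \ref{prop:functorial}, Theorem \ref{thm:infinite}]\label{thm:main}
Let $\Spf A$ be a flat formal model over $k^\circ$ of the limit of a tower $\{X_K\}_K$ of $d$-dimensional smooth affinoids (see Assumption \ref{assump:tower}). Let $Y$ be any affine scheme of finite type over $\kappa$ with an integral surjective morphism $\Spec(A\otimes_{k^\circ}\kappa)\to Y$. Such a $Y$ always exists.
\begin{enumerate}
\item There is a specialization map $\spp^*\colon H^i_c(Y,\Lambda)\to\varinjlim_KH^i_c(X_K,\Lambda)$, compatible with automorphisms of finite level. There are positive integers $m_j$, indexed by the $d$-dimensional irreducible components $Y_j$ of $Y$, such that every $\alpha\in H^i_c(Y)$ with image zero in $\varinjlim_KH^i(X_K)$ satisfies
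\[
\sum_jm_j\Tr_{Y_j}(\alpha\cup\beta)=0\quad\text{for all $\beta\in H^{2d-i}_c(Y)$.}
\]
\end{enumerate}
Let $\{Z_K\}_K$ be a tower of smooth rigid spaces of pure dimension $d$, with finite transition maps, which contains $\{X_K\}_K$ as a cartesian tower of open subspaces. Consider the composite
\[
\phi_\Lambda\colon H^d_c(Y,\Lambda)\xrightarrow{\spp^*}\varinjlim_KH^d_c(X_K,\Lambda)\to\varinjlim_KH^d_c(Z_K,\Lambda).
\]
\begin{enumerate}\setcounter{enumi}{1}
\item If $X_K$ is rational in $Z_K$, then $\Ker\phi_{\Ql}\subset W_{d-1}H^d_c(Y)$.
\item If $X_K$ is Weierstrass in $Z_K$, then $\Ker\phi_{\Ql}\subset\Ker(H^d_c(Y)\to\IH^d_c(Y))$. If moreover $Y$ is smooth, then $\phi_\Lambda$ is injective for every $\Lambda$, and $\phi_{\Z_\ell}$ has torsion-free cokernel.
\end{enumerate}
\end{thm}

Part (i) contains Mieda's theorem, by Poincar\'e duality. It is a short deduction from his trace formula. The substance lies in (ii) and (iii). Part (ii) imposes nothing on the reduction. When $Y$ is smooth, $H^d(Y)$ has weights $\ge d$, so (M) forces $V\cap W_{d-1}=0$. Part (iii) imposes nothing on $V$. Example \ref{exa:sharp} shows that the bound $d-1$ is attained, that injectivity can fail if either hypothesis in (iii) is dropped, and that neither statement extends to degrees greater than $d$.

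For the Lubin-Tate tower the inclusion in (ii) yields an equality. As in \cite{Mie}, let $M^{(0)}_{\infty,C}$ be a component of the Lubin-Tate space of height $n$ at infinite level, and $H'_{\LT}$ the middle compactly supported cohomology of the corresponding tower. Let $H'_{\mathrm{cusp}}$ be its supercuspidal direct summand.

\begin{thm}[Theorem \ref{thm:LT}]\label{thm:LT-intro}
Let $U$ be a rational subset of $M^{(0)}_{\infty,C}$, and $\Spf A$ a flat formal model of $U$ stable under an open subgroup of $\SL_n$. Let $Y$ be as in Theorem \ref{thm:main}. Then
\[
\Ker\bigl(H^{n-1}_c(Y)\xrightarrow{\spp^*}H'_{\LT}\to H'_{\mathrm{cusp}}\bigr)=W_{n-2}H^{n-1}_c(Y).
\]
\end{thm}

Thus a subspace $V$ maps injectively to $H'_{\mathrm{cusp}}$ if and only if $V\cap W_{n-2}=0$, however singular $Y$ may be.

One would like to have Theorem \ref{thm:main} (ii) for every open affinoid in every ambient space. We do not prove this. The obvious approach for smooth $Y$ is to show that $V\cap W_{d-1}=0$ implies (M). We prove that this implication would give Grothendieck's standard conjecture of Hodge type over $\kappa$, and so would (ii) with $H^d(Z_K)$ in place of $H^d_c(Z_K)$ (Proposition \ref{prop:standard}). Our proof of (ii) avoids the cup product altogether.

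Two results of other authors are essential. The first is the relative Artin vanishing theorem of Hansen and Scholze \cite{HS}. As they observed, it gives a non-archimedean form of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}; for related results on affine families see \cite{Kat03}. The second is the weight-monodromy theorem for nearby cycles, due to Gabber in equal characteristic and, under an additional hypothesis, to Hansen and Zavyalov \cite{HZ} in mixed characteristic. We combine them as follows. A rational affinoid is Weierstrass in the complement of a smooth hypersurface. By the first result, the classes lost in the ambient space embed into the middle cohomology of that hypersurface. Those which come from the reduction are fixed by inertia, so the second result bounds their weights by $d-1$.

The paper is organized as follows. Section \ref{sec:finite} treats a single affinoid, and Section \ref{sec:infinite} passes to towers. Section \ref{sec:LT} concerns the Lubin-Tate tower and revisits the two examples of \cite{Mie}. Appendix \ref{sec:weights} deduces from \cite{HZ} the weight bound needed in Section \ref{sec:finite}. Appendix \ref{sec:standard} explains the relation with the standard conjecture.

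\section{Kernel of the specialization map: finite level}\label{sec:finite}
Let $\mm$ be the maximal ideal of $k^\circ$, and fix $0\neq\varpi\in\mm$. Rigid spaces are adic spaces which are locally of finite type, separated and taut. For a smooth affinoid $X$ we have $H^i_c(X,\Z_\ell)=\varprojlim_mH^i_c(X,\Z/\ell^m\Z)$ by \cite[Theorem 3.1]{Hub98}, and we define $H^i(X,\Z_\ell)$ by the analogous formula. Hence maps constructed with finite coefficients are available for every $\Lambda$.

A separated scheme $Y$ of finite type over $\kappa$ is a geometric generic fiber of a family over an integral variety over $\F_p$. After shrinking the base, $H^i_c(Y)$ is the stalk of a lisse sheaf which is mixed of weights $\le i$. The weight filtration of this sheaf defines $W_\bullet H^i_c(Y)$ (\cite[3.3.4, 3.4.1]{Del}).

Let $X$ be a $d$-dimensional smooth affinoid over $k$. Its canonical model $\mathcal{X}=\Spf\OO(X)^\circ$ is of topologically finite type over $k^\circ$ and has reduced special fiber $\mathcal{X}_s$ (\cite[\S 6.4.3]{BGR}). We have the map
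\[
\spp^*\colon H^i_c(\mathcal{X}_s,\Lambda)\to H^i_c(X,\Lambda)
\]
of \cite[\S 2]{Mie}, induced by the natural map from $\Lambda$ to the nearby cycles. Fix a finite surjective morphism $\pi\colon\mathcal{X}_s\to Y$ to an affine scheme of finite type over $\kappa$. We shall prove:

\begin{thm}\label{thm:finite}
Let $Z$ be a smooth affinoid of pure dimension $d$ containing $X$ as an open subspace, and let $\phi_\Lambda$ be the composite
\[
H^d_c(Y,\Lambda)\xrightarrow{\spp^*\circ\pi^*}H^d_c(X,\Lambda)\to H^d_c(Z,\Lambda).
\]
\begin{enumerate}
\item If $X$ is a rational subdomain of $Z$, then $\Ker\phi_{\Ql}\subset W_{d-1}H^d_c(Y)$.
\item If $X$ is a Weierstrass subdomain of $Z$, then $\Ker\phi_{\Ql}\subset\Ker(H^d_c(Y)\to\IH^d_c(Y))$. If moreover $Y$ is smooth, then every $\phi_\Lambda$ is injective and $\phi_{\Z_\ell}$ has torsion-free cokernel.
\end{enumerate}
\end{thm}

We begin by making the situation algebraic.

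\begin{defn}
Let $U$ be an affine scheme of finite type over $k$. A \emph{bounded piece} of $U$ is an open affinoid $\{\lvert b_1\rvert\le1,\ldots,\lvert b_N\rvert\le1\}\subset U^{\ad}$, where $b_1,\ldots,b_N$ generate the $k$-algebra $\OO(U)$. We call the spectrum of the subring $k^\circ[b_1,\ldots,b_N]\subset\OO(U)$ an \emph{algebraic model} of it.
\end{defn}

An algebraic model is flat and of finite type over $k^\circ$, hence of finite presentation (\cite[Corollaire 3.4.7]{RG}). The bounded piece is the generic fiber of its $\varpi$-adic completion. In particular $\OO(U)$ has dense image in the ring of functions on the bounded piece.

\begin{lem}\label{lem:algebraize}
Let $X$ be a rational subdomain of a smooth affinoid $Z$ of pure dimension $d$. There are a smooth affine $k$-scheme $U$ of pure dimension $d$ and a smooth principal divisor $H\subset U$ such that
\begin{itemize}
\item $Z$ is a bounded piece of $U$, and $X$ is a bounded piece of $U\setminus H$;
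\item $X$ has an algebraic model whose completion is $\Spf\OO(X)^\circ$.
\end{itemize}
If $X$ is a Weierstrass subdomain, we may take $H=\varnothing$.
\end{lem}

\begin{proof}
By Elkik's theorem (see \cite[Lemma 2.3]{Mie}), $Z$ is the bounded piece of a smooth affine scheme $U$ attached to some $b_1,\ldots,b_N$. We discard the components of $U$ which do not meet $Z$; the others have dimension $d$.

Write $X=\{\lvert f_i\rvert\le\lvert g\rvert\text{ for }1\le i\le r\}\subset Z$, where $f_1,\ldots,f_r,g$ generate the unit ideal of $\OO(Z)$. Small changes of these functions do not change $X$ (\cite[Lemma 3.10]{Hub93}), so we may take them in $\OO(U)$. Apply Bertini's theorem to the closed immersion $(b_1,\ldots,b_N,g)\colon U\to\A^{N+1}$. For $(c_j)$ in a dense Zariski open subset of $k^{N+1}$, the function $g+c_0+\sum_jc_jb_j$ defines a smooth divisor. The $c_j$ can be arbitrarily small, so we may assume that $H=\{g=0\}$ is a smooth divisor. Choose $f_0\in k^\times$ with $\lvert f_0\rvert\le\lvert g\rvert$ on $X$. Then the $b_j$ and the $f_i/g$ $(0\le i\le r)$ generate $\OO(U\setminus H)$, and the attached bounded piece is $X$. In the Weierstrass case we keep $g=1$.

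Finally, add to these generators finitely many elements of $\OO(U\setminus H)$ which are congruent modulo $\varpi\OO(X)^\circ$ to topological generators of $\OO(X)^\circ$. This does not change the bounded piece. The completed coordinate ring of the new model injects into $\OO(X)^\circ$ by flatness. It surjects modulo $\varpi$, and hence equals $\OO(X)^\circ$.
\end{proof}

For the next two propositions, let $U$ be smooth affine of pure dimension $d$, let $X$ be a bounded piece of $U$, and let $f\colon\sX\to\Spec k^\circ$ be an algebraic model of $X$. Write $i\colon\sX_s\to\sX$ and $j\colon U\to\sX$ for the inclusions, and $R\psi\Lambda=i^*Rj_*\Lambda$. The cohomology of $X$, with or without supports, is that of $R\psi\Lambda$ on $\sX_s$ (\cite{Hub96}; see \cite[\S 2]{Mie}). By Gabber's theorem, $R\psi\Lambda[d]$ is a constructible perverse sheaf (for our base ring see \cite[\S\S 4, 6]{HS}).

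We note that the composite
\begin{equation}\label{eq:stalk}
H^i_c(\sX_s,\Lambda)\xrightarrow{\spp^*}H^i_c(X,\Lambda)\to H^i_c(U,\Lambda)
\end{equation}
is the map from the special stalk to the generic stalk of $R^if_!\Lambda$. Indeed, let $\Lambda$ be finite and let $e\colon\sX\to\overline{\sX}$ be a compactification over $k^\circ$. Then both maps are the pull-back from $H^i(\overline{\sX},e_!\Lambda)=H^i_c(\sX_s,\Lambda)$ to the adic generic fiber of $\overline{\sX}$. Compare the proof of \cite[Lemma 2.4]{Mie}.

\begin{prop}[Hansen-Scholze]\label{prop:Runge}
We have $H^i_c(X,\Lambda)=0$ for $i<d$, and the map $H^d_c(X,\Lambda)\to H^d_c(U,\Lambda)$ is injective.
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is finite. The relative Artin vanishing theorem of \cite[\S 6]{HS} states the following. Let $\sX$ be affine and of finite type over an absolutely integrally closed valuation ring, and let $\mathcal{F}$ be a complex whose restriction to each geometric fiber lies in ${}^pD^{\le0}$. Then $H^i(\sX,\mathcal{F})=0$ for $i>0$.

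Apply it to $j_!\Lambda[d]$. The triangle $j_!\Lambda\to Rj_*\Lambda\to i_*R\psi\Lambda$ shows that $H^i(U,\Lambda)\to H^i(X,\Lambda)$ is surjective for $i\ge d$. Its source vanishes for $i>d$. Now use Poincar\'e duality on $X$ and $U^{\ad}$ (\cite[\S 7.5]{Hub96}).
\end{proof}

\begin{prop}\label{prop:perverse}
Let $\pi\colon\sX_s\to Y$ be a finite surjective morphism to an affine scheme of finite type over $\kappa$, and consider $\spp^*\circ\pi^*\colon H^d_c(Y,\Lambda)\to H^d_c(X,\Lambda)$.
\begin{enumerate}
\item If $\Lambda$ is $\F_\ell$ or $\Ql$, its kernel is contained in that of $H^d_c(Y,\Lambda)\to\IH^d_c(Y,\Lambda)$.
\item If $Y$ is smooth, it is injective for every $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i). The schemes $\sX_s$ and $Y$ have pure dimension $d$. As $\pi$ is finite, $\Psi=\pi_*R\psi\Lambda[d]$ is perverse. Our map is $H^0_c$ of the natural map $u\colon\Lambda[d]\to\Psi$. The map $\mathcal{H}^{-d}(u)$ is injective, because $\pi$ is surjective and, by flatness, every strict localization of $\sX$ has non-empty generic fiber.

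Since $\Lambda[d]\in{}^pD^{\le0}$, both $u$ and the natural map $\Lambda[d]\to\IC_Y$ factor through $P_0={}^p\mathcal{H}^0(\Lambda[d])$. Let $P$ be the image of $P_0$ in $\Psi$. On a dense open subset where $Y_{\mathrm{red}}$ is smooth and $\Psi[-d]$ is a local system, $P_0\to P$ is an isomorphism. As $\IC_Y$ has no non-zero subobject with nowhere dense support, $P_0\to\IC_Y$ factors through $P$.

Artin vanishing on the affine scheme $Y$ gives $H^{-1}_c(Y,\Psi/P)=0$ (\cite[\S 4.1]{BBD}). Hence $H^0_c(Y,P)\to H^0_c(Y,\Psi)$ is injective. A class killed by $\spp^*\circ\pi^*$ is therefore zero in $H^0_c(Y,P)$, and so in $H^0_c(Y,\IC_Y)=\IH^d_c(Y,\Lambda)$.

For (ii), the case $\Lambda=\F_\ell$ follows from (i). Both $Y$ and $X$ have no compactly supported cohomology in degree $d-1$. So for each of them the $\ell$-torsion of $H^d_c(-,\Z/\ell^m\Z)$ is $H^d_c(-,\F_\ell)$. This gives injectivity for $\Z/\ell^m\Z$, and the other cases follow in the limit.
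\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} (ii)]
Apply Lemma \ref{lem:algebraize} with $H=\varnothing$. The composite $H^d_c(X,\Lambda)\to H^d_c(Z,\Lambda)\to H^d_c(U,\Lambda)$ is injective by Proposition \ref{prop:Runge}. Thus $\Ker\phi_\Lambda=\Ker(\spp^*\circ\pi^*)$, and Proposition \ref{prop:perverse} gives the assertions about kernels.

Suppose that $Y$ is smooth and $\phi_{\Z_\ell}(y)=\ell z$. Since $\phi_{\F_\ell}$ is injective, $y$ maps to zero in $H^d_c(Y,\F_\ell)$, so $y=\ell y'$ for some $y'$. The group $H^d_c(Z,\Z_\ell)$ is torsion-free because $H^{d-1}_c(Z,\F_\ell)=0$. Hence $z=\phi_{\Z_\ell}(y')$.
\end{proof}

For rational subdomains we need two known facts on weights (for the second, compare \cite{HaSa}).

\begin{lem}\label{lem:weights}
Let $Y$ be a separated scheme of finite type over $\kappa$.
\begin{enumerate}
\item If $\pi\colon Y'\to Y$ is finite and surjective, the inverse image of $W_{d-1}H^d_c(Y')$ under $\pi^*$ is $W_{d-1}H^d_c(Y)$.
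\item If $\kappa=\overline{\F}_p$ and $Y$ has pure dimension $d$, the kernel of $H^d_c(Y)\to\IH^d_c(Y)$ lies in $W_{d-1}H^d_c(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\pi^*$ is a quotient of $H^{d-1}_c(Y,\pi_*\Ql/\Ql)$, which has weights $\le d-1$ by \cite[3.3.4]{Del}. This gives (i).

For (ii), form a triangle $\mathcal{F}\to\Ql\to\IC_Y[-d]$. The complex $\IC_Y[-d]$ lies in degrees $\ge0$, and $\Ql$ injects into its $\mathcal{H}^0$. Hence each $\mathcal{H}^i(\mathcal{F})$ is a quotient of $\mathcal{H}^{i-1}(\IC_Y[-d])$. The latter has weights $\le i-1$ by the purity of $\IC_Y$ (\cite[5.3.2]{BBD}). So $\mathcal{F}$ has weights $\le-1$, and $H^d_c(Y,\mathcal{F})$ has weights $\le d-1$.
\end{proof}

\begin{prop}\label{prop:algebraic}
Let $U$ be a smooth affine $k$-scheme of pure dimension $d$, and $H\subset U$ a smooth principal divisor. Let $\sX$ be an affine flat $k^\circ$-scheme of finite presentation with generic fiber $U\setminus H$. Then the kernel of
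\[
c\colon H^d_c(\sX_s)\xrightarrow{\eqref{eq:stalk}}H^d_c(U\setminus H)\to H^d_c(U)
\]
is contained in $W_{d-1}H^d_c(\sX_s)$.
\end{prop}

\begin{proof}
First assume that $k$ is the completed algebraic closure of a local field $E$, and that all the data are defined over $E$ and $\OO_E$. Let $X$ be the bounded piece of $U\setminus H$ with model $\sX$. Choose a bounded piece $Z$ of $U$, defined over $E$, which contains $X$. Then $T=Z\cap H^{\ad}$ is a bounded piece of $H$.

Let $\Lambda$ be finite. By Proposition \ref{prop:Runge} for $Z\subset U^{\ad}$, the localization sequence gives an exact sequence
\[
0\to H^{d-1}_c(T,\Lambda)\to H^d_c(Z\setminus T,\Lambda)\to H^d_c(U,\Lambda).
\]
By the same proposition for $X\subset(U\setminus H)^{\ad}$, the map $H^d_c(X,\Lambda)\to H^d_c(Z\setminus T,\Lambda)$ is injective. Passing to the limit over $\Lambda$, we obtain a Galois-equivariant injection
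\[
\Ker\bigl(H^d_c(X)\to H^d_c(U)\bigr)\hookrightarrow H^{d-1}_c(T).
\]
The left hand side contains $\spp^*(\Ker c)$. The inertia group acts trivially on $H^d_c(\sX_s)$, so $\spp^*(\Ker c)$ embeds into the inertia invariants of $H^{d-1}_c(T)$. These have weights $\le d-1$ by Proposition \ref{prop:invariants}. The kernel of $\spp^*$ also has weights $\le d-1$, by Proposition \ref{prop:perverse} (i) and Lemma \ref{lem:weights} (ii). Hence $\Ker c$ has weights $\le d-1$.

Now let $k$ be arbitrary. Choose a finitely generated $\Z[1/\ell]$-subalgebra $R\subset k^\circ$ containing $\varpi$, and put $S=\Spec R$. For $R$ large, $\sX$ descends to a flat affine morphism $f\colon\sX_S\to S$ of finite type. Moreover $U$ descends to a smooth affine morphism $g\colon U_{S^0}\to S^0$ of relative dimension $d$ over a dense open $\iota\colon S^0\to S$, and $\sX_S\times_SS^0$ is the complement in $U_{S^0}$ of a relative smooth principal divisor. We may replace $R$ by its normalization, which still lies in $k^\circ$. Shrink $S^0$ so that $\mathcal{G}=R^dg_!\Ql$ is lisse, and put
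\[
\mathcal{N}=\Ker(R^df_!\Ql\to\iota_*\mathcal{G}).
\]

Let $V$ be a valuation ring with algebraically closed fraction field, and let $\Spec V\to S$ send the generic point $\eta$ into $S^0$. Write $t$ for the closed point of $\Spec V$, viewed as a geometric point of $S$. Since $S$ is normal, $S_{(t)}\times_SS^0$ is connected. Therefore $(\iota_*\mathcal{G})_t\to\mathcal{G}_\eta$ is injective. By proper base change and the description of \eqref{eq:stalk}, the stalk $\mathcal{N}_t$ is the kernel of the map $c$ for the data pulled back to $V$.

Every closed point of $S$ lies on an integral one-dimensional closed subscheme which meets $S^0$. Completing its normalization, we get a local field $E$ and a morphism $\Spec\OO_E\to S$ through that point, with generic point in $S^0$. By the case already treated, $\mathcal{N}$ has weights $\le d-1$ at every closed point of $S$.

Let $s\in S$ be the image of the closed point of $\Spec k^\circ$. On a dense open subset of the closure of $s$, the sheaves $\mathcal{N}\subset R^df_!\Ql$ are lisse, and there $\mathcal{N}\subset W_{d-1}R^df_!\Ql$. Taking $V=k^\circ$, we conclude that $\Ker c\subset W_{d-1}H^d_c(\sX_s)$.
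\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} (i)]
Take $U$, $H$ and the model $\sX$ from Lemma \ref{lem:algebraize}, so that $\sX_s=\mathcal{X}_s$. The map $c\circ\pi^*$ is the composite of $\phi_{\Ql}$ with $H^d_c(Z)\to H^d_c(U)$. If $\phi_{\Ql}(\alpha)=0$, then $\pi^*\alpha\in W_{d-1}$ by Proposition \ref{prop:algebraic}. Hence $\alpha\in W_{d-1}$ by Lemma \ref{lem:weights} (i).
\end{proof}

\begin{rem}
The Weierstrass condition can often be read off from the reduction. Suppose that $X=\{\lvert f_i\rvert\le\lvert g\rvert\}$ is rational in $Z$, and that $\mathcal{X}_s$ is irreducible and has only constant units. Then the supremum norm on $\OO(X)$ is multiplicative, and $g$ is a unit on $X$. After scaling $g$ and the $f_i$ by a common constant, we have $\lvert g-1\rvert\le\lvert a\rvert$ on $X$ for some $0\neq a\in\mm$. Thus $X=\{\lvert f_i\rvert\le1,\ \lvert g-1\rvert\le\lvert a\rvert\}$ is Weierstrass.
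\end{rem}

\section{Kernel of the specialization map: infinite level}\label{sec:infinite}
Let $A$ be a $\varpi$-adically complete flat $k^\circ$-algebra on which a profinite group $K_0$ acts, and let $\widetilde{A}$ be its integral closure in $A[1/\varpi]$. We keep the first of the two assumptions made in \cite[\S 3]{Mie}. The second, which concerns the reduction, is not needed.

\begin{assump}[{\cite[Assumption 3.1]{Mie}}]\label{assump:tower}
There is a $K_0$-equivariant tower of smooth affinoids $X_K=\Spa(B_K,B_K^\circ)$, indexed by the open normal subgroups $K$ of $K_0$, in which $X_{K'}\to X_K$ is finite \'etale Galois with group $K/K'$. There are compatible equivariant maps $(B_K,B_K^\circ)\to(A[1/\varpi],\widetilde{A})$, whose images have dense union and which induce a homeomorphism $\Spa(A[1/\varpi],\widetilde{A})\to\varprojlim_KX_K$.
\end{assump}

Put $d=\dim X_K$, $\mathcal{X}_K=\Spf B_K^\circ$ and $\overline{A}=A/\mm A$.

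\begin{defn}
A \emph{finite type reduction} of $A$ is an affine scheme $Y$ of finite type over $\kappa$ together with an integral surjective $\kappa$-morphism $\Spec\overline{A}\to Y$.
\end{defn}

If $\Spec\overline{A}$ is the perfection of $Y$, as in \cite{Mie}, then $Y$ is a finite type reduction.

\begin{lem}\label{lem:reduction}
\begin{enumerate}
\item Every sufficiently large finitely generated $\kappa$-subalgebra of $\overline{A}$ defines a finite type reduction.
\item A finite type reduction $Y$ determines compatible finite surjective morphisms $\pi_K\colon\mathcal{X}_{K,s}\to Y$ for all sufficiently small $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \cite[Lemmas 3.4, 3.6 and Corollary 3.9]{Mie}, whose proofs need only Assumption \ref{assump:tower}. They say that $B_K$ embeds into $A[1/\varpi]$, that $B_K^\circ$ is an integral extension of $A_K=A\cap B_K$, and that $\overline{A}=\varinjlim_KA_K/\mm A_K$.

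Put $\overline{B}_K=B_K^\circ/\mm B_K^\circ$ and $\overline{B}=\varinjlim_K\overline{B}_K$. The ring $\bigcup_KB_K^\circ$ is an integral extension of $\bigcup_KA_K$ and of each $B_K^\circ$. Hence $\overline{A}\to\overline{B}$ and $\overline{B}_K\to\overline{B}$ are integral and surjective on spectra. In particular their kernels are nil ideals. As $\overline{B}_K$ is reduced, it is a subring of $\overline{B}$.

Choose monic equations over $\overline{A}$ for finitely many generators of the $\kappa$-algebra $\overline{B}_{K_0}$. If $R\subset\overline{A}$ contains their coefficients, then $\overline{B}$ is integral over $R$. So is $\overline{A}$, and $\Spec\overline{A}\to\Spec R$ is surjective by lying over. This proves (i).

For (ii), the map $\OO(Y)\to\overline{B}$ is integral and surjective on spectra. Its image lies in $\overline{B}_K$ for all small $K$. The resulting map $\OO(Y)\to\overline{B}_K$ is integral, of finite type, and surjective on spectra.
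\end{proof}

From now on we fix a finite type reduction $Y$.

\begin{defn}\label{defn:sp}
The specialization map $\spp^*$ is the composite
\[
H^i_c(Y,\Lambda)\xrightarrow{\pi_K^*}H^i_c(\mathcal{X}_{K,s},\Lambda)\xrightarrow{\spp^*}H^i_c(X_K,\Lambda)\to\varinjlim_KH^i_c(X_K,\Lambda)
\]
for small $K$.
\end{defn}

At finite level, $\spp^*$ commutes with pull-back along finite morphisms of formal models; see the proof of \cite[Lemma 3.18]{Mie}. Hence the definition is independent of $K$. For the same reason it agrees with \cite[Definition 3.17]{Mie} when the latter applies, since $\mathcal{X}_K$ is finite over the model used there.

Following \cite{Mie}, an automorphism of $A$ is \emph{of finite level} if it maps each of $k^\circ$ and $\bigcup_KA_K$ onto itself.

\begin{prop}\label{prop:functorial}
Let $\sigma$ be an automorphism of finite level, and let $\overline{\sigma}$ be an automorphism of $Y$ compatible with it under $\Spec\overline{A}\to Y$. Then $\spp^*$ intertwines $\overline{\sigma}$ and $\sigma$.
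\end{prop}

\begin{proof}
By \cite[Lemma 3.20]{Mie} and its proof, $\sigma$ induces for each $K$ a finite semilinear map $B_K\to B_{K'}$ for some $K'$. This gives a finite morphism $\mathcal{X}_{K'}\to\mathcal{X}_K$. For small $K$ and $K'$ its special fiber lies over $\overline{\sigma}$, as one checks after the injection $\overline{B}_{K'}\subset\overline{B}$. The compatibility with finite morphisms just recalled also holds for semilinear ones (see the proof of \cite[Proposition 3.21]{Mie}), and it gives the claim.
\end{proof}

\begin{thm}\label{thm:infinite}
\begin{enumerate}
\item Fix a small $K$, and let $\sum_jm_j[Y_j]$ be the $d$-dimensional part of the cycle $\pi_{K*}[\mathcal{X}_{K,s}]$. If $\alpha\in H^i_c(Y)$ has image zero in $\varinjlim_{K'}H^i(X_{K'})$, then $\sum_jm_j\Tr_{Y_j}(\alpha\cup\beta)=0$ for all $\beta\in H^{2d-i}_c(Y)$.
\end{enumerate}
Let $\{Z_K\}_K$ and $\phi_\Lambda$ be as in Theorem \ref{thm:main}.
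\begin{enumerate}\setcounter{enumi}{1}
\item If $X_K$ is rational in $Z_K$ for some $K$, then $\Ker\phi_{\Ql}\subset W_{d-1}H^d_c(Y)$.
\item If $X_K$ is Weierstrass in $Z_K$ for some $K$, then $\Ker\phi_{\Ql}\subset\Ker(H^d_c(Y)\to\IH^d_c(Y))$. If moreover $Y$ is smooth, then every $\phi_\Lambda$ is injective and $\phi_{\Z_\ell}$ has torsion-free cokernel.
\end{enumerate}
\end{thm}

\begin{proof}
Consider (i). The transition maps of $\{H^i(X_{K'})\}$ are injective, being pull-backs along finite \'etale coverings. So $\alpha$ already has image zero in $H^i(X_K)$. The map $\spp^*$ is multiplicative, and the cup product on $H^i_c(X_K)\times H^{2d-i}_c(X_K)$ factors through $H^i(X_K)$ in the first variable. Hence $\spp^*\pi_K^*(\alpha\cup\beta)=0$. Mieda's trace formula \cite[Theorem 2.1]{Mie} states that $\Tr_{X_K}\circ\spp^*=\Tr_{\mathcal{X}_{K,s}}$. Since $\Tr_{\mathcal{X}_{K,s}}\circ\pi_K^*=\sum_jm_j\Tr_{Y_j}$, we obtain (i).

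For (ii) and (iii), the hypothesis passes from $K$ to all smaller levels, because the transition maps are finite. For each small $K$, write $Z_K=\bigcup_rZ_K^{(r)}$, where the $Z_K^{(r)}$ are increasing affinoids containing $X_K$ as a rational (resp.\ Weierstrass) subdomain. Then
\[
H^d_c(Z_K,\Lambda)=\varinjlim_rH^d_c(Z_K^{(r)},\Lambda)
\]
by \cite[Proposition 2.1]{Hub98}. An element of $\Ker\phi_\Lambda$ thus vanishes in some $H^d_c(Z_K^{(r)},\Lambda)$, and Theorem \ref{thm:finite} applies with $\pi=\pi_K$. Finally, a filtered inductive limit of torsion-free modules is torsion-free.
\end{proof}

For any ambient tower, the map to $\varinjlim_KH^i(X_K)$ in (i) factors through $\varinjlim_KH^i_c(Z_K)$ and $\varinjlim_KH^i(Z_K)$. If $Y$ is smooth and pure-dimensional, the conclusion of (i) says that $\alpha$ vanishes in $H^i(Y)$. This recovers \cite[Theorem 1.1 (ii)]{Mie}.

The following examples show the limits of the theorem.

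\begin{exa}\label{exa:sharp}
Let $K_0=1$, and let $Z$ be the closed unit polydisc of dimension $d\ge1$. Then $H^i_c(Z)$ vanishes for $i\neq2d$ and is one-dimensional for $i=2d$. Fix $a\ge3$ prime to $p$. Put $g_e=x_1^a+\cdots+x_{e+1}^a-1$, and let $V_e\subset\A^{e+1}_\kappa$ be its zero locus. The space $\Gr^W_eH^e_c(V_e)$ has dimension at least $2$; for $e\ge1$ it is the primitive cohomology of the projective Fermat hypersurface.
\begin{enumerate}
\item The rational subdomain $\{\lvert g_{d-1}\rvert\ge1\}$ has the smooth reduction $Y=\A^d\setminus V_{d-1}$. All of $H^d_c(Y)=H^{d-1}_c(V_{d-1})$ is lost in $Z$. So $\Ker\phi_{\Ql}=W_{d-1}\neq W_{d-2}$.
\item Let $d=1$, $X=Z$ and $A=\{f\in k^\circ\langle x\rangle\mid f(0)-f(1)\in\mm\}$. Then $Y=\Spec\overline{A}$ is a nodal curve. The one-dimensional space $H^1_c(Y)$ is the kernel of both $\phi_{\Ql}$ and $H^1_c(Y)\to\IH^1_c(Y)$.
\item Let $d<i\le2d$ and $e=2d-i$. The Weierstrass subdomain $\{\lvert g_e\rvert\le\lvert\varpi\rvert\}$ has the smooth reduction $Y=V_e\times\A^{i-d}$. Here $\dim\Gr^W_iH^i_c(Y)\ge2$, so the kernel of $H^i_c(Y)\to H^i_c(Z)$ is not contained in $W_{i-1}$.
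\end{enumerate}
\end{exa}

\section{The Lubin-Tate tower}\label{sec:LT}
We use the notation of \cite[\S 4]{Mie}. Thus $F$ is a non-archimedean local field with uniformizer $\varpi$ and residue field $\F_q$, $C$ is its completed algebraic closure, and $D$ is the division algebra over $F$ of invariant $1/n$. Let $M_{m,\varpi^\Z}$ be the Lubin-Tate space of level $m$ modulo $\varpi^\Z$. Let $M^{(0)}_{m,C}\subset M_{m,\varpi^\Z}\otimes C$ be the open and closed subspace where the quasi-isogeny has height $0$ and the determinant takes a fixed value. The limit of the $M^{(0)}_{m,C}$ is $M^{(0)}_{\infty,C}$. We put
\[
H_{\LT}=\varinjlim_mH^{n-1}_c(M_{m,\varpi^\Z}\otimes C),\qquad H'_{\LT,\Lambda}=\varinjlim_mH^{n-1}_c(M^{(0)}_{m,C},\Lambda),
\]
and $H'_{\LT}=H'_{\LT,\Ql}$. Restriction gives a surjection $H_{\LT}\to H'_{\LT}$.

We need the following consequence of Boyer's description of $H_{\LT}$.

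\begin{thm}[{\cite{Boy09}; see \cite[Th\'eor\`eme 4.1.2]{Dat}}]\label{thm:Boyer}
Let $\rho$ be an irreducible smooth representation of $D^\times/\varpi^\Z$. Write its Jacquet-Langlands transfer as $\mathrm{St}_s(\pi')$, with $s\mid n$ and $\pi'$ supercuspidal. Under $\GL_n(F)$, the $\rho$-isotypic part of $H_{\LT}$ is a multiple of $\mathrm{St}_s(\pi')^\vee$. Under the Weil group $W_F$, it is the twist by $(\frac{s-n}{2})$ of a representation with finite image. In particular it is pure of weight $n-s$.
\end{thm}

Let $H'_{\mathrm{cusp}}$ and $H'_{\mathrm{nc}}$ be the images in $H'_{\LT}$ of the parts of $H_{\LT}$ with $s=1$ and $s>1$. Each $M^{(0)}_{m,C}$ has a model over a finite extension $E$ of $F$, for which the Galois action restricts to the given action of $W_E$. To obtain it, deform the formal module over $\F_{q^n}$ whose Frobenius endomorphism is $\varpi$. The restriction map therefore respects weights, and
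\[
H'_{\LT}=H'_{\mathrm{cusp}}\oplus H'_{\mathrm{nc}}
\]
is the decomposition into the parts of weight $n-1$ and of weights $\le n-2$.

Let $U$ and $A$ be as in \cite[Proposition 4.5]{Mie}. That is, $U\subset M^{(0)}_{\infty,C}$ is a rational subset of the adic spectrum of the deformation ring at infinite level, and $\Spf A$ is a flat formal model of $U$ stable under an open subgroup of $\SL_n(\OO_F)$. By that proposition, $U$ is the inverse image of an affinoid $U_m\subset M^{(0)}_{m,C}$ for large $m$, and $A$ satisfies Assumption \ref{assump:tower}. For any finite type reduction $Y$ we get a map
\[
\spp^*\colon H^{n-1}_c(Y,\Lambda)\to H'_{\LT,\Lambda}.
\]
By Proposition \ref{prop:functorial} and \cite[Proposition 4.5 (iii)]{Mie}, it is equivariant for any subgroup of $\GL_n(F)\times D^\times\times W_F$ which preserves $M^{(0)}_{\infty,C}$, $U$ and $A$, and acts compatibly on $Y$.

\begin{thm}\label{thm:LT}
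\begin{enumerate}
\item The kernel of $H^{n-1}_c(Y)\xrightarrow{\spp^*}H'_{\LT}\to H'_{\mathrm{cusp}}$ is equal to $W_{n-2}H^{n-1}_c(Y)$.
\item Suppose that $U=\{\lvert f_1\rvert\le1,\ldots,\lvert f_a\rvert\le1\}$ with $f_j\in\OO(M^{(0)}_{\infty,C})$, and that $Y$ is smooth. Then $\spp^*\colon H^{n-1}_c(Y,\Lambda)\to H'_{\LT,\Lambda}$ is injective for every $\Lambda$, with torsion-free cokernel for $\Lambda=\Z_\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $M^{(0)}_{m,C}$ is finite \'etale over the open unit polydisc of dimension $n-1$. Exhaust the latter by closed polydiscs, and let $Z^{(r)}_m$ be their inverse images, for $m\le\infty$. For finite $m$, each $Z_m^{(r)}$ is a Weierstrass subdomain of the next. The affinoid $U_m$ lies in some $Z^{(r)}_m$. By its construction in the proof of \cite[Proposition 4.5 (i)]{Mie}, it is a rational subdomain there. Hence $U_m$ is rational in $M^{(0)}_{m,C}$, and Theorem \ref{thm:infinite} (ii) gives
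\begin{equation}\label{eq:kernel}
\Ker\spp^*\subset W_{n-2}H^{n-1}_c(Y).
\end{equation}

Fix $m$ so large that the map $\pi_m$ from the canonical reduction of $U_m$ to $Y$ is defined. Enlarge $E$ so that $U_m$ is defined over $E$, and $Y$ has a model $Y_0$ over the residue field of $E$. The Galois group of $E$ acts with open stabilizers on the ring of functions of the canonical reduction. After enlarging $E$ again, it fixes the images of a finite set of generators of $\OO(Y_0)$. Then $\pi_m$ is Galois-equivariant, and so is $H^{n-1}_c(Y)\to H^{n-1}_c(M^{(0)}_{m,C})$.

Frobenius gives a decomposition $H^{n-1}_c(Y)=W_{n-2}\oplus V$, with $V$ pure of weight $n-1$. By equivariance, $\spp^*$ maps $W_{n-2}$ into $H'_{\mathrm{nc}}$ and $V$ into $H'_{\mathrm{cusp}}$. It is injective on $V$ by \eqref{eq:kernel}. This proves (i).

For (ii), choose $r$ with $U\subset Z^{(r)}_\infty$. Functions of finite level are dense in $\OO(Z^{(r)}_\infty)$, as in the proof of \cite[Proposition 4.5 (ii)]{Mie}. So for large $m$ we may replace the $f_j$ by elements of $\OO(Z^{(r)}_m)$ without changing the subset of $Z^{(r)}_\infty$ they define. Then $U_m$ is Weierstrass in $Z^{(r)}_m$, hence in $M^{(0)}_{m,C}$. Now apply Theorem \ref{thm:infinite} (iii).
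\end{proof}

The theorem also restricts the varieties which can occur as reductions.

\begin{cor}
For any $U$, $A$ and $Y$ as above, there is a finite field $\F_Q$ of definition of $Y$ whose geometric Frobenius acts on $\Gr^W_{n-1}H^{n-1}_c(Y)$ as the scalar $Q^{(n-1)/2}$.
\end{cor}

\begin{proof}
In the preceding proof, the finite-dimensional space $V$ embeds $W_E$-equivariantly into the part of weight $n-1$ of $H^{n-1}_c(M^{(0)}_{m,C})\subset H_{\LT}$. Its image lies in the sum of finitely many $\rho$-isotypic parts. Apply Theorem \ref{thm:Boyer}.
\end{proof}

We conclude with the two examples of \cite{Mie}. They illustrate the theorem; we claim no new case of the explicit local Langlands correspondence.

\begin{exa}[Depth $0$]
The affinoid of \cite[\S 5]{Mie} is given by $\lvert X_i\rvert\le\lvert\varpi\rvert^{1/(q^n-1)}$ in the standard coordinates $X_1,\ldots,X_n$. Its reduction is the perfection of the smooth variety $Y_b=\{\det(x_i^{q^{j-1}})=b\}$. By Theorem \ref{thm:LT} (ii), the whole of $H^{n-1}_c(Y_b,\Lambda)$ embeds into $H'_{\LT,\Lambda}$.

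The quotient of $Y_b$ by the norm one subgroup of $\F_{q^n}^\times$ is the complement of the rational hyperplanes in $\mathbb{P}^{n-1}$. Its $H^{n-1}_c$ is the Steinberg representation, of weight $0$. For $n\ge2$ this subspace maps to zero in $H^{n-1}(Y_b)$. So it violates (M), and yet $\spp^*$ is injective on it.
\end{exa}

\begin{exa}[Simple supercuspidal representations]
The affinoid of \cite{IT2}, used in \cite[\S 6]{Mie}, is cut out by upper bounds on Laurent polynomials in the $X_i$. These coordinates are invertible on $M^{(0)}_{\infty,C}$, because their determinant does not vanish. The reduction is the perfection of a smooth Artin-Schreier variety $\mathrm{IT}_{\mathrm{w}}$. Hence $H^{n-1}_c(\mathrm{IT}_{\mathrm{w}},\Lambda)$ embeds into $H'_{\LT,\Lambda}$ for every $\Lambda$. No computation of its cohomology is needed for this.
\end{exa}

\appendix

\section{Weights of inertia invariants}\label{sec:weights}
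Let $E$ be a non-archimedean local field of residue characteristic different from $\ell$. Cohomology is taken over the completed algebraic closure of $E$. Weights are those of a lift of the geometric Frobenius, and $N$ is the monodromy operator. We use the following theorem.

\begin{thm}[{Gabber, Hansen-Zavyalov; \cite[Theorem 1.4.3 and \S 1.4]{HZ}}]\label{thm:HZ}
Let $\mathcal{T}$ be an admissible formal $\OO_E$-scheme whose generic fiber is smooth of pure dimension $e$. Assume that $E$ has positive characteristic, or that the generic fiber admits an \'etale morphism to a closed unit polydisc. Then the $j$th graded piece of the monodromy filtration of the perverse sheaf $R\Psi_{\mathcal{T}}\Ql[e]$ is pure of weight $e+j$.
\end{thm}

\begin{prop}\label{prop:invariants}
Let $H$ be a smooth affine $E$-scheme of pure dimension $e$, and $T$ a bounded piece of $H$ defined over $E$. Then $H^e_c(T)^{N=0}$ has weights $\le e$.
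\end{prop}

In characteristic $0$ we shall meet the hypothesis of Theorem \ref{thm:HZ} by modifying the tangent bundle of $H$. This rests on an elementary lemma.

\begin{lem}\label{lem:monoid}
Let $r\ge1$. In $\Z[t,t^{-1}]/(t-1)^r$, the element $1-t$ is a sum of elements of the forms
\[
t^a+t^{-a}-2,\qquad t-t^a,\qquad t^{-1}-t^{-a}\qquad(a\ge1).
\]
\end{lem}

\begin{proof}
Let $I$ be the ideal generated by $t-1$, which is a lattice. Let $\Sigma\subset I$ be the additive monoid generated by the listed elements. Suppose that a real linear form $\lambda$ on $I$ is non-negative on $\Sigma$. By the binomial theorem, $P(a)=\lambda(t^a-1)$ is a polynomial in $a\in\Z$. For $a\ge1$ we have
\[
P(1)\ge P(a)\ge-P(-a)\ge-P(-1).
\]
So $P$ is constant. As $P(0)=0$, we get $\lambda=0$.

It follows that $\Sigma$ generates $I\otimes\mathbb{R}$ as a convex cone, and hence $I\otimes\Q$ as a rational cone. For $x\in\Sigma$ we thus have $-bx\in\Sigma$ for some integer $b\ge1$, and then $-x=-bx+(b-1)x\in\Sigma$. So $\Sigma$ is a group. It contains $t^a(t-1)$ for all $a\ge1$. These elements span $I$, because the ring is generated by $t$ and $t$ is a unit.
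\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariants}]
Let $\mathcal{T}$ be the completion of an algebraic model of $T$ over $\OO_E$. Let $P$ be the kernel of $N$ on the perverse sheaf $R\Psi_{\mathcal{T}}\Ql[e]$. The special fiber $\mathcal{T}_s$ is affine, so $H^0_c$ is left exact on perverse sheaves. Therefore $H^e_c(T)^{N=0}=H^0_c(\mathcal{T}_s,P)$. By \cite[3.3.4]{Del}, the proposition holds if $P$ has weights $\le e$. Since $P$ lies in the $0$th step of the monodromy filtration, this is so whenever Theorem \ref{thm:HZ} applies to $\mathcal{T}$. In particular we may assume that $E$ has characteristic $0$.

Suppose that the tangent bundle $\Theta_H$ is stably trivial. Then there is a closed immersion $H\subset\A^{e+c}$ with trivial normal bundle. Lift a basis of the normal bundle to maps $v_1,\ldots,v_c\colon H\to\A^{e+c}$. The morphism
\[
H\times\A^c\to\A^{e+c},\qquad(x,y)\mapsto x+\sum_jy_jv_j(x),
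\]
is \'etale along $H\times\{0\}$. It is therefore \'etale on the product of $T$ with a small closed polydisc. After rescaling, Theorem \ref{thm:HZ} applies to $\mathcal{T}\times\widehat{\A}^c$. By smooth base change, the kernel of $N$ for this formal scheme is the pull-back of $P[c]$. Hence $P$ has weights $\le e$, which settles this case.

In general, $H^e_c(T)\to H^e_c(H)$ is injective by Proposition \ref{prop:Runge}. It is bijective for large $T$, by Huber's comparison theorem \cite[Proposition 2.1, Theorem 4.1]{Hub98}. So the proposition for all $T$ is equivalent to the statement
\[
\mathrm{W}(H)\colon\quad\text{$H^{\dim H}_c(H)^{N=0}$ has weights $\le\dim H$.}
\]
We give two constructions of a smooth affine $H'\to H$ such that $\mathrm{W}(H')$ implies $\mathrm{W}(H)$. Pull-backs are omitted in the formulas in $K_0(H')$.

\emph{Splittings.} For a vector bundle $\mathcal{E}$ of rank $r$, let $H'=\Spl(\mathcal{E})$ classify the decompositions $\mathcal{E}=L_1\oplus\cdots\oplus L_r$ into line bundles. Its fiber over $H$ is the quotient of $\GL_r$ by the diagonal torus. So $H'$ is smooth and affine of dimension $e+2b$, where $b=r(r-1)/2$. It is an $\A^b$-bundle over the flag bundle of $\mathcal{E}$, whence an injection $H^e_c(H)(-b)\hookrightarrow H^{e+2b}_c(H')$. We have
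\[
[\Theta_{H'}]=[\Theta_H]+\sum_{i\neq j}[L_i^{-1}\otimes L_j]=[\Theta_H]+[\mathcal{E}\otimes\mathcal{E}^\vee]-r.
\]
For $\mathcal{E}=\OO\oplus M$ with $M$ a line bundle, this adds $[M]+[M^{-1}]-2$ to the class $[\Theta_H]-\dim H$.

\emph{Cyclic coverings.} Let $M$ be a line bundle and $a\ge1$. Since $H$ is affine, Bertini's theorem gives a section $\sigma$ of $M^a$ with smooth zero divisor. Let $H'$ be defined by $y^a=\sigma$ in the total space of $M$. It is smooth, and finite, flat and surjective over $H$. Hence $H^e_c(H)\hookrightarrow H^e_c(H')$. Its normal bundle in the total space is $M^a$, so this construction adds $[M]-[M^a]$ to $[\Theta_H]-\dim H$.

Replacing $H$ by $\Spl(\Theta_H)$, we may assume that $[\Theta_H]-\dim H$ is a sum of classes $[L]-1$ with $L$ a line bundle. Each $[L]-1$ is nilpotent in $K_0(H)$. By Lemma \ref{lem:monoid} it can be cancelled by finitely many of the two constructions, with $M$ a power of $L$. We arrive at a smooth affine $H'$ with $[\Theta_{H'}]=\dim H'$, that is, with stably trivial tangent bundle. We have proved $\mathrm{W}(H')$, and $\mathrm{W}(H)$ follows.
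\end{proof}

\section{Relation with the standard conjecture of Hodge type}\label{sec:standard}
Let $P$ be a smooth connected projective variety over $\kappa$ of dimension $d$, with hyperplane class $h$. Let $A^m(P)\subset H^{2m}(P)$ be the $\Q$-span of the cycle classes; we suppress Tate twists. The standard conjecture of Hodge type asserts that, for $2m\le d$,
\[
(-1)^mh^{d-2m}z^2>0\quad\text{for all non-zero $z\in A^m(P)$ with $h^{d-2m+1}z=0$.}
\]

\begin{prop}\label{prop:standard}
Suppose that for every $d$ and every smooth affine $\kappa$-scheme $Y$ of pure dimension $d$, the kernel of $H^d_c(Y)\to H^d(Y)$ lies in $W_{d-1}H^d_c(Y)$. Then the standard conjecture of Hodge type holds over $\kappa$.
\end{prop}

The hypothesis would follow from Theorem \ref{thm:main} (ii) with $H^d(Z_K)$ in place of $H^d_c(Z_K)$. To see this, take $K_0=1$ and let $X=Z$ be the generic fiber of a smooth formal lift of $Y$. In the proof we use the familiar device of a general hypersurface containing a given cycle; see for example \cite{Tho}.

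\begin{proof}
The case $m=0$ is trivial. By the weak Lefschetz theorem we may pass to a linear section and assume that $d=2m\ge2$. Let $z\in A^m(P)$ be non-zero with $hz=0$. We first prove that $z^2\neq0$.

Let $T\subset P$ be a reduced closed subscheme of pure codimension $m$, with ideal sheaf $I_T$. For large $a$, the sections of $I_T(a)$ generate it and embed $P\setminus T$ into a projective space. By Bertini's theorem, $m$ general sections cut out a cycle $T+T'$ with $T'$ integral. Moreover $T'$ can be chosen outside any finite list. Thus $[T]\equiv-[T']$ modulo $h^m$. Apply this once or twice to each term of a cycle representing a multiple of $z$. We obtain a reduced effective cycle which is congruent to it. One more application shows that, after scaling, $z=[T]+bh^m$ with $T$ integral and $b\in\Q$.

Let $D$ be a general member of $\lvert I_T(a)\rvert$ for large $a$. Put $Y=P\setminus D$, which is affine, and $V=P\setminus T$. The divisor $D\cap V$ is smooth. Both maps in
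\[
H^{d-2}(P)\to H^{d-2}(V)\to H^{d-2}(D\cap V)
\]
are surjective. For the first this is purity. For the second it is Deligne's weak Lefschetz theorem (\cite[Appendix]{Kat93}): restriction from a smooth $d$-dimensional quasi-projective variety to a general hyperplane section is bijective in degrees less than $d-1$. By the Gysin sequence, the kernel of $H^d(V)\to H^d(Y)$ is therefore the image of $hH^{d-2}(P)$. The kernel of $H^d(P)\to H^d(V)$ is spanned by $[T]$. Hence
\[
G:=\Ker\bigl(H^d(P)\to H^d(Y)\bigr)=\Ql z+hH^{d-2}(P).
\]
By Poincar\'e duality, $G^\perp$ is the image of $H^d_c(Y)$ in $H^d(P)$.

If $z^2=0$, then $z\in G\cap G^\perp$. So $z$ is the image of a class $\alpha\in H^d_c(Y)$ which vanishes in $H^d(Y)$. By hypothesis $\alpha\in W_{d-1}$. As $H^d(P)$ is pure of weight $d$, we get $z=0$, a contradiction. We have shown that the intersection form on primitive algebraic classes of middle degree is anisotropic, for every $P$ of even dimension.

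It remains to determine the sign. Suppose that $(-1)^mz^2<0$. Put $Q=(\mathbb{P}^1)^{2r}$ with $r\ge\max(m,3)$, and give $P\times Q$ the Segre polarization. Consider the form $(-1)^{m+r}x^2$ on the primitive part of $A^{m+r}(P\times Q)$.

The ring $A^*(Q)$ is the rational cohomology ring of the corresponding complex variety. Its primitive part $A^r_0(Q)$ has dimension $\binom{2r}{r}-\binom{2r}{r-1}\ge5$. By the Hodge-Riemann relations, our form is negative definite on $z\otimes A^r_0(Q)$. On the other hand, $\Q[h]\otimes A^*(Q)$ is the rational cohomology ring of the complex variety $\mathbb{P}^{2m}\times Q$, with the degree map multiplied by a positive number. Its primitive part in the middle degree has dimension $\binom{2r}{r-m}-\binom{2r}{r-m-1}>0$, and our form is positive definite there.

So the form is indefinite on a rational subspace of finite dimension at least $5$. By Meyer's theorem it has a non-zero isotropic vector. This contradicts the anisotropy for $P\times Q$.
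\end{proof}

\end{document}
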